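\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cl}{\colon}
\newcommand{\ol}{\overline}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sm}{\mathcal{S}}

\numberwithin{equation}{section}
\usepackage{hyperref}

\begin{document}

\begin{abstract}
We study whether Gromov's non-squeezing theorem holds for bi-Lipschitz maps
whose differential is symplectic almost everywhere. We prove that it does, as
well as the two-ball theorem, when the singular set of the map meets every
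symplectic surface in a set of zero area. Such a set may be dense, have full
Hausdorff dimension and contain Lagrangian barriers. The case of an arbitrary
singular set is left open.
\end{abstract}

\title[Removable singularities for non-squeezing]
{Removable singularities for Gromov's non-squeezing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In~\cite{Gr85}, M.~Gromov proves that a ball has no symplectic embedding into a
thinner cylinder. He pushes the complex structure of the ball forward by the
embedding, finds a holomorphic sphere of small area in the target and pulls it
back. The conclusion passes to uniform limits of smooth symplectic embeddings,
and it is one of the starting points of $C^0$ symplectic geometry.

There is a second natural notion of non smooth symplectic map. We endow
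$\R^{2n}=\C^n$ with the form $\omega=\sum_j dx_j\wedge dy_j$. A {\em Lipschitz
symplectic embedding} of an open set $U\subset\R^{2n}$ is a map
$\varphi\cl U\to\R^{2n}$ which is $L$-bi-Lipschitz for some $L\geq1$, that is,
$$
L^{-1}|x-y|\leq|\varphi(x)-\varphi(y)|\leq L|x-y|,
$$
and whose differential is symplectic almost everywhere. These maps are
considered in~\cite{Hu08}, and related maps of the Heisenberg group
in~\cite{Bu02}. As far as we know, it is an open question whether they satisfy
the non-squeezing theorem.

Let us review what is known around this question. A symplectic embedding of
class $C^1$ can be smoothed, and embeddings which are symplectic up to a
uniformly small error satisfy an approximate non-squeezing
theorem~\cite{Mu18}. This says nothing at points where $d\varphi$ oscillates,
because a mollification of $\varphi$ is far from symplectic there. Nor can we
simply delete such points. Biran~\cite{Bi01} found that Lagrangian subsets are
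barriers to ball embeddings, and Sackel, Song, Varolgunes and
Zhu~\cite{SSVZ21} show that a four-dimensional ball minus a Lagrangian plane
does embed into a thinner cylinder. Finally, a single Lipschitz singularity can
destroy symplectic rigidity: Eliashberg and Murphy~\cite{EM13} construct closed
exact Lagrangians in $\R^{2n}$, $n\geq3$, with one conical point.

We show that the singularities of a map are harmless unless they fill a piece of
a symplectic surface. By a symplectic surface we mean a two-dimensional $C^1$
submanifold of $\R^{2n}$, not necessarily closed, on which $\omega$ vanishes
nowhere.

\begin{definition}
A set $N\subset\R^{2n}$ is {\em negligible} if $N\cap S$ has zero area for every
symplectic surface $S$.
\end{definition}

\begin{example}\label{ex:negl}
(i) Purely $2$-unrectifiable sets are negligible. Subsets and countable unions
of negligible sets are negligible.

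\smallskip\noindent
(ii) A Lagrangian submanifold $N$ of class $C^1$ is negligible. Indeed, at a
density point $x$ of $N\cap S$ in $S$ we would have $T_xS\subset T_xN$.

\smallskip\noindent
(iii) If $N_1,\dots,N_n\subset\C$ have zero area, then
$N_1\times\dots\times N_n$ is negligible, because a symplectic surface is
locally a graph over one of the $n$ factors. Such a product can have Hausdorff
dimension $2n$ and contain uncountably many Lagrangian tori.
\end{example}

A {\em modulus} is a non decreasing function $\mu\cl\R_{>0}\to\R_{>0}$ with limit
$0$ at $0$. We let $\Sing_\mu(\varphi)$ be the set of $x\in U$ for which there is
no linear map $A$ such that
$$
\varphi(x+h)=\varphi(x)+Ah+O\bigl(|h|\,\mu(|h|)\bigr)\qquad\text{as $h\to0$.}
$$
The implied constant may depend on $x$, and $\mu$ may tend to $0$ as slowly as we
like. By the theorems of Rademacher and Egorov, every Lipschitz map has a modulus
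for which $\Sing_\mu(\varphi)$ has zero volume. Our assumption is that this set
also has zero area on symplectic surfaces.

We denote by $B(x,R)$ the open ball of center $x$ and radius $R$, and we set
$B(R)=B(0,R)$ and $Z(r)=\{z\in\C^n;\ |z_1|<r\}$.

\begin{theorem}\label{thm:main}
Let $\varphi\cl U\to\R^{2n}$ be a Lipschitz symplectic embedding. We assume that
$\Sing_\mu(\varphi)$ is negligible for some modulus $\mu$.
\begin{itemize}
\item[(i)] If $U=B(R)$ and $\varphi(U)\subset Z(r)$, then $R\leq r$.
\item[(ii)] If $U$ is the union of two disjoint balls of radii $R_1,R_2$ and
$\varphi(U)\subset B(r)$, then $R_1^2+R_2^2\leq r^2$.
\end{itemize}
\end{theorem}

The Lipschitz constant is arbitrary, and $d\varphi$ need not be continuous on any
open set. The conclusions hold in particular if $\varphi$ is $C^1$ outside a
closed negligible set. They also hold for a wider class of maps, which may have
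creases along hypersurfaces (Definition~\ref{def:adm} and
Example~\ref{ex:flat}).

We stress that Theorem~\ref{thm:main} does not answer the question in full. It
shows that a counterexample, if there is one, must be singular on a subset of
positive area of a symplectic surface, whatever the modulus.

\subsection*{Ingredients of the proof}
The general scheme is Gromov's, and we use his existence theorems for
holomorphic spheres. Our almost complex structures have no common modulus of
continuity, so we take limits of curves as currents. We work with cycles on which
$\omega$ is uniformly positive, in the spirit of Sullivan~\cite{Su76}. The limit
is identified by the closure theorem of Federer and Fleming and by a theorem of
King~\cite{Ki71}.

The new tool is Proposition~\ref{prop:wall}. It gives a wall around the unit ball
which carries only a small fraction of the area of {\em any} positive cycle. That
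normal currents give no mass to sufficiently unrectifiable sets is a known
phenomenon (see for instance~\cite{AM16}). We give a direct proof of the case we
need.

\subsection*{Outline of the proof}
Near a non singular point, at a small enough scale, $\varphi$ is close to an
affine symplectic map. We cut the ball into pieces of very different sizes. On
the image of each piece we use the complex structure given by the corresponding
affine map, and we make no attempt to match neighboring pieces. A holomorphic
sphere then pulls back to a surface which is almost holomorphic, in a weak sense,
in each piece.

The sphere is only found after the pieces are chosen, so it could concentrate in
the gaps between them. With flat interfaces, which contain symplectic planes, we
could not exclude this. We therefore separate the pieces by the walls above. What
remains uncovered is close to a compact negligible set, and it also carries
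little area. In the limit we obtain a complex curve in the source ball, and
Lelong's inequality concludes.

Sections~\ref{sec:lip}, \ref{sec:cycles} and~\ref{sec:curves} gather standard
facts. The walls and the pieces are built in Sections~\ref{sec:walls}
and~\ref{sec:pieces}. The theorem is proved in Section~\ref{sec:proof}.

\section{Lipschitz maps and symplectic area}
\label{sec:lip}

We write $d=2n$, and $x_1,\dots,x_d$ now denote all the real coordinates. In this
section $\Sigma$ is a Riemann surface with a conformal metric. We identify
$2$-forms on $\Sigma$ with functions by means of the area form, and $|dv|$ is the
Hilbert--Schmidt norm.

\begin{lemma}\label{lem:jac}
Let $v,w\cl\Sigma\to\R^d$ be locally Lipschitz maps and let $\zeta$ be a
Lipschitz function on $\Sigma$ with compact support. Then, for all indices $p,q$,
$$
\Bigl|\int_\Sigma\zeta\,(dv_p\wedge dv_q-dw_p\wedge dw_q)\Bigr|
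\leq\int_\Sigma|v-w|\,|d\zeta|\,(|dv|+|dw|).
$$
\end{lemma}
\begin{proof}
In the sense of distributions, $dv_p\wedge dv_q-dw_p\wedge dw_q$ is the
differential of $(v_p-w_p)\,dv_q-(v_q-w_q)\,dw_p$. We integrate by parts.
\end{proof}

\begin{lemma}\label{lem:area}
Let $\varphi\cl U\to\R^d$ be a Lipschitz symplectic embedding.
\begin{itemize}
\item[(i)] For any locally Lipschitz map $v\cl\Sigma\to U$ we have
$(\varphi\circ v)^*\omega=v^*\omega$ almost everywhere.
\item[(ii)] The differential of $\varphi$ is symplectic wherever it exists.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We work on a relatively compact open subset of $\Sigma$. By Fubini's theorem,
for almost every small $b\in\R^d$, the map $\varphi$ has a symplectic
differential at $v(z)+b$ for almost every $z$. For such $b$ the chain rule gives
$(\varphi\circ(v+b))^*\omega=v^*\omega$ almost everywhere. The maps
$\varphi\circ(v+b)$ have uniformly bounded differentials and converge uniformly
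to $\varphi\circ v$ as $b\to0$. Lemma~\ref{lem:jac} allows us to pass to the
limit.

\smallskip\noindent
(ii) Assume that $A=d\varphi_x$ exists. The maps
$y\mapsto t^{-1}(\varphi(x+ty)-\varphi(x))$ are Lipschitz symplectic embeddings
with the same constant as $\varphi$, and they converge locally uniformly to $A$
as $t\to0$. We apply~(i) to these maps and to a disc in a linear plane. By
Lemma~\ref{lem:jac}, $A^*\omega=\omega$ on this plane.
\end{proof}

\section{Positive cycles}
\label{sec:cycles}

We refer to~\cite{Fe69,Sim83} for currents. Let $U\subset\R^d$ be open. A
{\em cycle} in $U$ is a two-dimensional real current $T$ in $U$ of locally finite
mass such that $\partial T=0$. We write $T=\tau\,\|T\|$, where $\|T\|$ is the mass
measure and $\tau$ is a field of unit $2$-vectors. We say that $T$ is
{\em integral} if it is rectifiable with integer multiplicities. The symplectic
area of $T$ is the measure $\omega_T$ defined by
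$$
\int f\,d\omega_T=T(f\omega),\qquad f\in C^\infty_c(U).
$$

\begin{definition}
Let $K\geq1$. A cycle $T$ is {\em $K$-positive} if $\|T\|\leq K\,\omega_T$.
\end{definition}

This notion is invariant by translations and dilations.

\begin{lemma}\label{lem:compact}
Let $T_j$, $j\geq1$, be $K$-positive cycles in $U$ with $\omega_{T_j}(U)\leq a$.
Then a subsequence converges weakly to a $K$-positive cycle $T$ with
$\omega_T(U)\leq a$. Moreover:
\begin{itemize}
\item[(i)] if the $T_j$ are integral, so is $T$,
\item[(ii)] if $Y_1\supset Y_2\supset\cdots$ are compact subsets of $U$ and
$\omega_{T_j}(Y_j)\geq\varepsilon$ for all $j$, then
$\omega_T(\bigcap_jY_j)\geq\varepsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
The masses are bounded by $Ka$, so a subsequence converges to a cycle $T$. Along
it the non negative measures $\omega_{T_j}$ converge weakly to $\omega_T$. Since
mass is lower semicontinuous, $T$ is $K$-positive. Assertion~(i) is the closure
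theorem of Federer and Fleming~\cite[Thm.~27.3]{Sim83}. For~(ii) we fix $k$. As
$Y_k$ is compact, $\omega_T(Y_k)\geq\limsup\omega_{T_j}(Y_k)\geq\varepsilon$,
where $j$ runs over the subsequence. Then we let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:negl}
Let $Y_1\supset Y_2\supset\cdots$ be compact subsets of $U$ with negligible
intersection, and let $K\geq1$ and $a,\varepsilon>0$. Then there exists $j$ such
that $\omega_T(Y_j)\leq\varepsilon$ for all integral $K$-positive cycles $T$ in
$U$ with $\omega_T(U)\leq a$.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:compact} gives an integral $K$-positive cycle $T$ such
that $\omega_T(\bigcap_jY_j)>0$. The current $T$ is carried by countably many
$C^1$ surfaces. On each of them $\|T\|$ is absolutely continuous with respect to
area and $\tau$ is tangent almost everywhere. Hence $\omega_T$ is carried by the
open parts of these surfaces where $\omega$ does not vanish. These are symplectic
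surfaces, so $\omega_T$ vanishes on compact negligible sets, a contradiction.
\end{proof}

The next lemma is a special case of the slicing theory of normal
currents~\cite[\S4.3]{Fe69}. For a linear form $\ell$, we let $\iota_\ell\tau$ be
the vector defined by $\sigma(\iota_\ell\tau)=(\ell\wedge\sigma)(\tau)$ for all
linear forms $\sigma$.

\begin{lemma}\label{lem:slice}
Let $T=\tau\,\|T\|$ be a cycle in $U$, not necessarily integral. Let $\ell$ be a
linear form and let $M\subset\R$ be a Borel set of measure zero. Then
$\iota_\ell\tau=0$ at $\|T\|$-almost every point of $\ell^{-1}(M)$.
\end{lemma}
\begin{proof}
By inner regularity of $\|T\|$ we may assume that $M$ is compact. We choose smooth
functions $g_j$ on $\R$ such that $0\leq g_j'\leq1$, $g'_j\to\mathbf 1_M$
pointwise and $g_j\to0$ uniformly. For any test $1$-form $\sigma$ we have
$$
0=T\bigl(d(g_j(\ell)\,\sigma)\bigr)
=T\bigl(g_j'(\ell)\,d\ell\wedge\sigma\bigr)+T\bigl(g_j(\ell)\,d\sigma\bigr).
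$$
In the limit, $\int_{\ell^{-1}(M)}\sigma(\iota_\ell\tau)\,d\|T\|=0$. Since $\sigma$
is arbitrary, the lemma follows.
\end{proof}

\section{Walls}
\label{sec:walls}

In the next statement the cycle is not assumed to be integral and its mass is not
assumed to be bounded. This is why we can use it at every scale.

\begin{proposition}\label{prop:wall}
Let $K\geq1$ and $\varepsilon>0$. There exist an open set $\Omega$ and a compact
set $W$ such that
$$
B(1)\subset\Omega,\qquad\partial\Omega\subset\Int W,\qquad
\Omega\cup W\subset B(2),
$$
and such that every $K$-positive cycle $T$ in $B(3)$ satisfies
\begin{equation}\label{eq:wall}
\omega_T(W)\leq\varepsilon\,\omega_T(B(3)).
\end{equation}
\end{proposition}
\begin{proof}
(i) We choose $d^2$ linear forms $\ell_{p,q}$, $1\leq p,q\leq d$, any $d$ of which
are linearly independent. For example we take $x\mapsto\sum_it^{i-1}x_i$ for
$d^2$ distinct values of $t$.

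We construct bounded open sets $\Omega_0\subset\Omega_1\subset\cdots$ and compact
sets $W_0\supset W_1\supset\cdots$ with $\partial\Omega_k\subset\Int W_k$. We start
from $\Omega_0=B(3/2)$ and $W_0=\{5/4\leq|x|\leq7/4\}$. Let $k\geq1$ and let
$p\in\{1,\dots,d\}$ be congruent to $k$ modulo $d$. For $h>0$, the hyperplanes
$\{\ell_{p,q}=hj\}$, $1\leq q\leq d$, $j\in\Z$, divide $\R^d$ into closed
parallelepipeds of diameter $O(h)$. We let $\Omega_k$ be the interior of the union
of those which meet $\ol{\Omega_{k-1}}$. Then $\ol{\Omega_{k-1}}\subset\Omega_k$
and, for $h$ small enough,
$$
\ol{\Omega_k}\setminus\Omega_{k-1}\subset\Int W_{k-1}.
$$
In particular $\partial\Omega_k\subset\Int W_{k-1}$. Since $\partial\Omega_k$ lies
in finitely many of the above hyperplanes, it has a compact neighborhood
$W_k\subset W_{k-1}$ such that
\begin{equation}\label{eq:Wk}
W_k\subset\bigcup_{q=1}^d\ell_{p,q}^{-1}(M_k),
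\end{equation}
where $M_k\subset\R$ is a finite union of intervals of total length at most
$2^{-k}$. By induction $\Omega_k\cup W_k\subset\Omega_0\cup W_0\subset B(2)$.

\medskip\noindent
(ii) We set $W_\infty=\bigcap_kW_k$. We claim that $\|T\|(W_\infty)=0$ for every
cycle $T=\tau\,\|T\|$ in $B(3)$.

Let $M$ be the set of real numbers which belong to infinitely many $M_k$. It has
measure zero. Let $x\in W_\infty$ and let $p$ be given. We apply~\eqref{eq:Wk} to
all $k$ congruent to $p$. Some index $q=q(p,x)$ occurs infinitely often, so that
$\ell_{p,q(p,x)}(x)\in M$. By Lemma~\ref{lem:slice}, for $\|T\|$-almost every
$x\in W_\infty$ the contraction of $\tau(x)$ with each of the $d$ forms
$\ell_{p,q(p,x)}$, $p=1,\dots,d$, is zero. These forms are a basis of the dual
space, hence $\tau(x)=0$. Since $\tau$ has norm $1$, the claim follows.

\medskip\noindent
(iii) Assume that no $W_k$ satisfies~\eqref{eq:wall}. After multiplication by
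positive constants, we obtain $K$-positive cycles $T_k$ in $B(3)$ with
$\omega_{T_k}(B(3))=1$ and $\omega_{T_k}(W_k)>\varepsilon$.
Lemma~\ref{lem:compact} gives a cycle $T$ with
$\omega_T(W_\infty)\geq\varepsilon$, which contradicts~(ii). Hence
$(\Omega,W)=(\Omega_k,W_k)$ is suitable for some $k$.
\end{proof}

\section{Piecewise approximation}
\label{sec:pieces}

For $\Lambda\geq1$ we let $\Sm_\Lambda$ be the set of $C^\infty$ symplectic
diffeomorphisms of $\R^d$ which are $\Lambda$-bi-Lipschitz. Let
$\varphi\cl U\to\R^d$ be a Lipschitz symplectic embedding with constant $L$. We
set
$$
\beta_\Lambda(x,r)=\inf_{f\in\Sm_\Lambda}\ \frac1r\sup_{B(x,r)}|\varphi-f|
$$
if $B(x,r)\subset U$, and $\beta_\Lambda(x,r)=+\infty$ otherwise.

\begin{definition}\label{def:adm}
A set $E\subset U$ is {\em $\Lambda$-flat} if
$$
\liminf_{r\to0}\ \sup_{x\in E}\beta_\Lambda(x,r)=0.
$$
We say that $\varphi$ is {\em admissible} if, for some $\Lambda$, the set $U$ is
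the union of a negligible set and of countably many $\Lambda$-flat sets.
\end{definition}

\begin{lemma}\label{lem:adm}
If $\Sing_\mu(\varphi)$ is negligible, then $\varphi$ is admissible.
\end{lemma}
\begin{proof}
For $m\geq1$, let $E_m$ be the set of points $x$ such that $B(x,1/m)\subset U$,
$d\varphi_x$ exists and
$|\varphi(x+h)-\varphi(x)-d\varphi_x(h)|\leq m\,|h|\,\mu(|h|)$ for $0<|h|<1/m$.
These sets cover $U\setminus\Sing_\mu(\varphi)$. By Lemma~\ref{lem:area}~(ii) the
affine approximation of $\varphi$ at a point of $E_m$ belongs to $\Sm_L$. Hence
$\beta_L(x,r)\leq m\,\mu(r)$ for $x\in E_m$ and $r<1/m$.
\end{proof}

\begin{example}\label{ex:flat}
(i) If $\varphi$ is $C^1$ on an open set, then the compact subsets of this open
set are $L$-flat.

\smallskip\noindent
(ii) Let $H\subset U$ be a $C^1$ hypersurface such that, near each point of $H$,
$\varphi$ is $C^1$ up to the boundary on both sides of $H$. Then the compact
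subsets of $H$ are $L^3$-flat. Indeed, the two differentials at $x\in H$ are
symplectic and agree on a hyperplane $\ker\ell=T_xH$. They can therefore be written
$A$ and $y\mapsto A(y+\ell(y)e)$, where $\omega(e,\cdot)$ is a multiple of $\ell$.
For a suitable sign of $\ell$, the rescalings of $\varphi$ at $x$ converge to
$y\mapsto A(y+h(\ell(y))e)$, where $h(t)=\max(t,0)$. The convergence is locally
uniform in $x$. Replacing $h$ by a nearby smooth function with $0\leq h'\leq1$
gives an element of $\Sm_{L^3}$.
\end{example}

\begin{proposition}\label{prop:pieces}
Let $\varphi$ be admissible, with constant $\Lambda$. Let $U'\subset U$ be open,
let $Q\subset U'$ be compact, and let $K\geq1$ and $a,\eta>0$. There exist finitely
many functions $\zeta_i\in C^\infty_c(U')$, with values in $[0,1]$ and pairwise
disjoint supports, and maps $f_i\in\Sm_\Lambda$, such that
\begin{itemize}
\item[(a)] $(1+|d\zeta_i|)\,|\varphi-f_i|\leq\eta$ on $\supp\zeta_i$,
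\item[(b)] every integral $K$-positive cycle $T$ in $U'$ with
$\omega_T(U')\leq a$ satisfies
$\omega_T\bigl(Q\setminus\bigcup_i\{\zeta_i=1\}\bigr)\leq\eta$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) We write $U=N\cup\bigcup_{m\geq1}E_m$, with $N$ negligible and each $E_m$
$\Lambda$-flat. Let $(\Omega^m,W^m)$ be given by Proposition~\ref{prop:wall} for
$K$ and
$$
\varepsilon_m=2^{-m-1}\,7^{-d}\,\eta/a .
$$
We choose smooth functions $\chi^m,\psi^m\cl\R^d\to[0,1]$ such that
\begin{itemize}
\item $\supp\chi^m\subset\Omega^m$ and $\chi^m=1$ on $\Omega^m\setminus W^m$,
\item $\supp\psi^m\subset\Omega^m\cup W^m$ and $\psi^m=1$ on $\Omega^m$.
\end{itemize}
This is possible because $\partial\Omega^m\subset\Int W^m$. Let $C_m$ be a bound
for $|d\chi^m|$ and $|d\psi^m|$, and set $D_m=1+7^d(C_1+\dots+C_m)$.

\medskip\noindent
(ii) Since $E_m$ is $\Lambda$-flat, we can choose radii
$1\geq r_1\geq r_2\geq\dots>0$ such that $B(x,3r_m)\subset U'$ for all $x\in Q$
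and
$$
\beta_\Lambda(x,3r_m)<\eta/(3D_m)\qquad\text{for all $x\in E_m$.}
$$
For each $m$ we take a maximal family of points of $E_m\cap Q$ at mutual distances
at least $r_m$, which we call the points of generation $m$. This family is finite.
The open balls of radius $r_m$ around its points cover $E_m\cap Q$. By comparison
of volumes, no point of $\R^d$ lies in more than $7^d$ of the balls of radius
$3r_m$ around its points.

We list all these points as $c_1,c_2,\dots$, one generation after another. For
$c_i$ of generation $m$ we set $B_i=B(c_i,r_m)$. We let $\Omega_i$, $W_i$,
$\chi_i$, $\psi_i$ be obtained from $\Omega^m$, $W^m$, $\chi^m$, $\psi^m$ by the
map $y\mapsto c_i+r_my$. We choose $f_i\in\Sm_\Lambda$ such that
\begin{equation}\label{eq:fi}
|\varphi-f_i|\leq\eta\,r_m/D_m\qquad\text{on $B(c_i,3r_m)$,}
\end{equation}
and we define
$$
\zeta_i=\chi_i\prod_{j<i}(1-\psi_j).
$$
For $j<i$ the function $\zeta_i$ vanishes on the open set $\Omega_j$, which
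contains $\supp\zeta_j$. Hence the supports are disjoint. At any point, at most
$7^d$ factors of each generation have a non zero differential. So, if $c_i$ is of
generation $m$,
$$
1+|d\zeta_i|\leq1+7^d\sum_{l\leq m}C_l/r_l\leq D_m/r_m .
$$
Together with~\eqref{eq:fi} this gives~(a).

\medskip\noindent
(iii) Let $Y_m$ be the complement in $Q$ of the balls $B_i$ of generation at most
$m$. These compact sets decrease and their intersection is contained in $N$. By
Lemma~\ref{lem:negl} there exists $m_0$ such that $\omega_T(Y_{m_0})\leq\eta/2$ for
all $T$ as in~(b). We keep only the indices of generation at most $m_0$.

Let $x\in Q\setminus Y_{m_0}$ be a point which lies in no $W_i$. It belongs to some
$B_i\subset\Omega_i$. Let $i$ be the first index such that $x\in\Omega_i$. Then
$\chi_i(x)=1$ and $\psi_j(x)=0$ for $j<i$, so $\zeta_i(x)=1$. Hence the set in~(b)
is contained in $Y_{m_0}\cup\bigcup_iW_i$. Finally, the rescaled
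inequality~\eqref{eq:wall} and the bound on overlaps give
$$
\sum_i\omega_T(W_i)\leq\sum_{m\geq1}\varepsilon_m\,7^d\,\omega_T(U')\leq\eta/2 .
$$
This proves~(b).
\end{proof}

\section{Holomorphic curves}
\label{sec:curves}

We state here the classical results used in the last section. All almost complex
structures are of class $C^\infty$.

\begin{theorem}[Gromov~\cite{Gr85}, see also~\cite{MS12}]\label{thm:gromov}
{\rm(i)} Let $X$ be the product of a sphere $S^2$ of area $a$ and a standard
symplectic torus $\R^{2n-2}/c\Z^{2n-2}$, $c>0$. For every compatible almost complex
structure $J$, each point of $X$ lies on a $J$-holomorphic sphere of area $a$.

\smallskip\noindent
{\rm(ii)} Let $X=\C P^n$, with the Fubini--Study form for which a line has area
$a$. For every compatible $J$, any two points of $X$ lie on a $J$-holomorphic
sphere of area $a$.
\end{theorem}

A {\em complex curve} in an open set $U\subset\C^n$ is a closed analytic subset of
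$U$ of pure dimension $1$. A real $2$-form $\theta$ is {\em non negative} if
$\theta_x(\xi,i\xi)\geq0$ for all $x$ and $\xi$. We do not require it to be of type
$(1,1)$. So a current which is non negative on all non negative test forms is a
positive current of bidimension $(1,1)$.

\begin{theorem}\label{thm:king}
{\rm(i) (King~\cite{Ki71})} Let $T$ be an integral cycle in $U$ such that
$T(\theta)\geq0$ for all non negative test forms $\theta$. Then $T$ is a locally
finite sum of currents of integration on complex curves, with positive integer
coefficients.

\smallskip\noindent
{\rm(ii) (Lelong, see~\cite[\S15]{Ch89})} A complex curve in $B(R)$ which contains
the origin has area at least $\pi R^2$.
\end{theorem}

We also need the usual monotonicity lemma (see~\cite{Sik94}). We recall its proof
to make clear that the constant involves no derivative of $J$.

\begin{lemma}\label{lem:mono}
Let $X$ be a symplectic manifold containing a Darboux ball $B(y,s_0)$. Let
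$u\cl S^2\to X$ be a non constant smooth map through $y$. We assume that
$|du|^2\leq K_0\,u^*\omega$ on $u^{-1}(B(y,s_0))$, for the Euclidean metric of the
ball. Then, for $0<s<s_0$,
$$
\int_{u^{-1}(B(y,s))}u^*\omega\geq\pi s^2/K_0^2 .
$$
\end{lemma}
\begin{proof}
Let $A(s)$ be the left hand side. It is non decreasing. It is positive, since
otherwise $u^{-1}(y)$ would be open and closed. For a regular value $s$ of
$|u-y|$, let $l(s)$ be the total length of the loops obtained by restricting $u$ to
$\{|u-y|=s\}$. Stokes' formula and the isoperimetric inequality give
$4\pi A(s)\leq l(s)^2$. The coarea formula gives $l(s)\leq K_0A'(s)$ for almost
every $s$. Hence $(\sqrt A)'\geq\sqrt\pi/K_0$ almost everywhere, and we integrate.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We deduce Theorem~\ref{thm:main} from the following result, which says that
holomorphic spheres can be pulled back by admissible maps.

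\begin{theorem}\label{thm:curves}
Let $\varphi\cl U\to\R^d$ be an admissible Lipschitz symplectic embedding. Let $U'$
be a relatively compact open subset of $U$ and let $P\subset U'$ be a non empty
finite set. We assume that a neighborhood of $\varphi(\ol{U'})$ is symplectically
identified with an open subset of a closed symplectic manifold $X$. We also assume
that, for every compatible $J$ on $X$, some non constant $J$-holomorphic sphere of
area at most $a$ contains $\varphi(P)$.

Then there exists a complex curve in $U'$ which contains $P$ and has area at most
$a$.
\end{theorem}

We let $L$ be the bi-Lipschitz constant of $\varphi$ and $\Lambda$ the constant of
Definition~\ref{def:adm}. The set $V=\varphi(U')$ is open, by invariance of domain.
We denote by $g_0$ and $J_0$ the standard metric and complex structure of $\C^n$.

\subsection{}\label{sec:pf1}
We first fix the constants. To a metric $g$ on a symplectic vector space we
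associate the compatible complex structure $J_g=G(-G^2)^{-1/2}$, where
$g(G\,\cdot,\cdot)=\omega$. It depends smoothly on $g$. If
$g=\omega(\cdot,J\,\cdot)$ for a compatible $J$, then $J_g=J$. The metrics on $\R^d$
such that $\Lambda^{-2}g_0\leq g\leq\Lambda^2g_0$ form a compact set. Hence there
exists $K_0\geq1$, depending only on $n$ and $\Lambda$, such that
\begin{equation}\label{eq:K0}
|\xi|^2+|J_g\xi|^2\leq K_0\,\omega(\xi,J_g\xi)
\end{equation}
for all these metrics and all $\xi\in\R^d$. We set $K=L^2K_0$. We also choose a
Riemannian metric $g_X$ on $X$ which is equal to $g_0$ on $V$.

\subsection{}\label{sec:pf2}
Let $Q\subset U'$ be compact and let $\eta>0$. Proposition~\ref{prop:pieces} gives
functions $\zeta_i$ and maps $f_i$ for the data $Q,K,a,\eta$. The compact sets
$\varphi(\supp\zeta_i)$ are disjoint. We choose smooth functions
$\rho_i\cl X\to[0,1]$ with disjoint compact supports in $V$, such that $\rho_i=1$
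on $\varphi(\supp\zeta_i)$. We define
$$
g=\sum_i\rho_i\,f_{i*}g_0+\Bigl(1-\sum_i\rho_i\Bigr)g_X,\qquad J=J_g .
$$
Then $J$ is a smooth compatible almost complex structure on $X$, and it
satisfies~\eqref{eq:K0} on $V$. Since $f_i$ is symplectic, we have
\begin{equation}\label{eq:J}
J=f_{i*}J_0\qquad\text{on $\varphi(\supp\zeta_i)$.}
\end{equation}

Let $u\cl S^2\to X$ be a sphere given by the hypothesis for this $J$. We set
$\Sigma=u^{-1}(V)$ and $v=\varphi^{-1}\circ u\cl\Sigma\to U'$. The map $v$ is proper
and locally Lipschitz. By Lemma~\ref{lem:area}~(i) and~\eqref{eq:K0} we have, almost
everywhere on $\Sigma$,
\begin{equation}\label{eq:energy}
v^*\omega=u^*\omega,\qquad|du|^2\leq K_0\,u^*\omega,\qquad
|dv|^2\leq K\,v^*\omega .
\end{equation}
It follows that $T=v_*[\Sigma]$ is an integral $K$-positive cycle in $U'$, and
$\omega_T$ is the image by $v$ of the measure $u^*\omega$. Since $u^*\omega\geq0$ on
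the whole sphere, $\omega_T(U')\leq a$. So Proposition~\ref{prop:pieces}~(b) applies
to $T$.

Let $s_0>0$ be such that $B(\varphi(x),s_0)\subset V$ and
$\ol{B(x,Ls_0)}\subset U'$ for all $x\in P$. It does not depend on $Q$ or $\eta$.
Lemma~\ref{lem:mono} gives
\begin{equation}\label{eq:dens}
\omega_T\bigl(\,\ol{B(x,Ls)}\,\bigr)\geq\pi s^2/K_0^2
\qquad\text{for $x\in P$ and $0<s<s_0$.}
\end{equation}

\subsection{}\label{sec:pf3}
Let $\theta=\sum_{p<q}\theta_{pq}\,dx_p\wedge dx_q$ be a non negative test form with
support in $Q$. We prove that
\begin{equation}\label{eq:almost}
T(\theta)\geq-C\,\eta\,\|\theta\|_{C^1}.
\end{equation}
Here and below, $C$ denotes constants which depend only on $n,L,\Lambda$ and $a$.

By~\eqref{eq:energy} and Proposition~\ref{prop:pieces}~(b),
\begin{equation}\label{eq:err1}
\Bigl|T(\theta)-\sum_i\int_\Sigma\zeta_i(v)\,v^*\theta\Bigr|
\leq C\,\eta\,\|\theta\|_{C^0}.
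\end{equation}
We set $\Sigma_i=v^{-1}(\supp\zeta_i)$ and $w^i=f_i^{-1}\circ u\cl\Sigma\to\R^d$.
By~\eqref{eq:J} the differential of $w^i$ is complex linear at each point of
$\Sigma_i$. Since $\theta$ is non negative, we obtain
$$
I_i:=\sum_{p<q}\int_\Sigma(\zeta_i\theta_{pq})(v)\;dw^i_p\wedge dw^i_q\geq0 .
$$
We have $|dw^i|\leq\Lambda|du|$ and
$$
|v-w^i|=|f_i^{-1}(f_i(v))-f_i^{-1}(\varphi(v))|\leq\Lambda\,|f_i(v)-\varphi(v)| .
$$
We apply Lemma~\ref{lem:jac} with $\zeta=(\zeta_i\theta_{pq})\circ v$. This function
is supported in the compact set $\Sigma_i$, and
$|d\zeta|\leq C\,\|\theta\|_{C^1}\,(1+|d\zeta_i|(v))\,|dv|$. Using
Proposition~\ref{prop:pieces}~(a) and~\eqref{eq:energy}, we find
\begin{equation}\label{eq:err2}
\Bigl|\int_\Sigma\zeta_i(v)\,v^*\theta-I_i\Bigr|
\leq C\,\eta\,\|\theta\|_{C^1}\int_{\Sigma_i}u^*\omega .
\end{equation}
The sets $\Sigma_i$ are disjoint, so the last integrals add up to at most $a$. Now
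\eqref{eq:almost} follows from~\eqref{eq:err1}, \eqref{eq:err2} and $I_i\geq0$.

\subsection{}
We choose an exhaustion of $U'$ by compact sets $Q_j$. We let $T_j$ be the cycle
constructed in~\S\ref{sec:pf2} for $Q=Q_j$ and $\eta=1/j$. The constant $K$ of
\S\ref{sec:pf1} does not depend on $j$. By Lemma~\ref{lem:compact} a subsequence
converges to an integral cycle $T_\infty$ with $\omega_{T_\infty}(U')\leq a$.

By~\eqref{eq:almost} we have $T_\infty(\theta)\geq0$ for every non negative test form
$\theta$ on $U'$. By~\eqref{eq:dens} and Lemma~\ref{lem:compact}~(ii) the support of
$T_\infty$ contains $P$. By Theorem~\ref{thm:king}~(i) this support is a complex
curve. The area form of a complex curve is $\omega$ and the multiplicities are at
least $1$, so its area is at most $\omega_{T_\infty}(U')\leq a$. This proves
Theorem~\ref{thm:curves}.

\subsection{}
We now prove Theorem~\ref{thm:main}. By Lemma~\ref{lem:adm} the map $\varphi$ is
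admissible, and this is the only property we use.

In case~(i) we take $U'=B(R')$, with $R'<R$, and $P=\{0\}$. Let $a>\pi r^2$. The
compact set $\varphi(\ol{U'})\subset Z(r)$ has a neighborhood which embeds
symplectically into the manifold $X$ of Theorem~\ref{thm:gromov}~(i), for $c$ large
enough. Theorem~\ref{thm:curves} and Lelong's inequality give $\pi R'^2\leq a$. We
let $R'\to R$ and $a\to\pi r^2$.

In case~(ii) we let $U'$ be the union of the concentric balls of radii $R'_1<R_1$
and $R'_2<R_2$, and $P$ the set of the two centers. The ball $B(r)$ is
symplectomorphic to the complement of a hyperplane in $\C P^n$, with lines of area
$\pi r^2$. Theorems~\ref{thm:gromov}~(ii) and~\ref{thm:curves} give a complex curve
in $U'$ through both centers, of area at most $\pi r^2$. Lelong's inequality in each
ball gives $R_1'^2+R_2'^2\leq r^2$, and we let $R'_i\to R_i$. \qed

\end{document}
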